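# Fractional obstacle problems with arbitrary obstacles, and a sharp criterion for the capacitary formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Γ-limits of nonlinear fractional energies under the constraint $u=0$ on an arbitrary sequence of sets. The kernels are measurable and may vary along the sequence. We characterize when the limit exists and compute it from local capacities. For families of small holes we prove that the limit is given by the sum of the capacities of the holes if and only if a discrete Wolff potential of the centres is small in measure. This replaces the Delone hypothesis in Focardi's theorem by a necessary and sufficient condition. We apply the results to stationary random holes without moment conditions, and to independent centres with an arbitrary law.

## 1. Introduction

### 1.1. Setting

Let $n\ge1$, $0<s<1<p<\infty$ and $d:=n-sp\ge0$. Let $U\subset\mathbb R^n$ be a bounded open Lipschitz set, $X=\overline U$ and $W=W^{s,p}(U)$. Functions in $W$ are identified with their quasi-continuous Borel representatives on $X$. A set of zero $(s,p)$-capacity is *polar*, and "q.e." means outside a polar set. Openness of subsets of $X$ is relative to $X$.

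Let $a_j:\mathbb R^{2n}\to[\alpha^{-1},\alpha]$ be measurable, with $a_j\to a$ weakly* in $L^\infty$. Put
$$Du(x,y)=u(x)-u(y),\qquad dm=\frac{dx\,dy}{|x-y|^{n+sp}},\qquad E_j(u;A)=\int_{A\times A}|Du|^pa_j\,dm .$$
Write $E_j(u)=E_j(u;U)$, and define $E$ in the same way using $a$. We call the kernel *homogeneous* if $a_j=a$ depends only on $(x-y)/|x-y|$.

Given sets $T_j\subset X$, define on $L^p(U)$
$$F_j(u)=\begin{cases}E_j(u)&\text{if }u\in W\text{ and }u=0\text{ q.e. on }T_j,\\+\infty&\text{otherwise.}\end{cases}$$
A *capacitary measure* is a Borel measure $\mu$ on $X$, possibly infinite, that vanishes on polar sets. Put
$$F_\mu(u)=E(u)+\int_X|u|^p\,d\mu\quad(u\in W),\qquad F_\mu=+\infty\text{ outside }W.$$
We write $F_j\to F$ for Γ-convergence in $L^p(U)$.

We use two capacities. For $A\subset X$ let
$$\operatorname{Cap}_j(A)=\inf\{E_j(v)+\|v\|_{L^p(U)}^p:\ v\in W,\ v\ge1\text{ q.e. on }A\}.$$
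If $d>0$, put $p^*=np/d$, and for bounded $H\subset\mathbb R^n$ let
$$\operatorname{cap}_j(H)=\inf\{E_j(v;\mathbb R^n):\ v\in L^{p^*}(\mathbb R^n),\ v\ge1\text{ q.e. on }H\}.$$
For a homogeneous kernel we write $\operatorname{cap}$, and $\operatorname{cap}(x+\lambda H)=\lambda^d\operatorname{cap}(H)$.

### 1.2. Previously known results

**Separated holes.** Focardi [F1] treats homogeneous kernels, $1<sp<n$, and holes $x+\varepsilon_j^{n/d}H$. The centres form a Delone set with packing and covering radii of order $\varepsilon_j$. If $\varepsilon_j^n\sum\delta_x\to f\,dx$ in $U$, he proves $F_j\to F_\mu$ with $\mu=\operatorname{cap}(H)f\,dx$. Vector-valued problems and the exponent $sp=n$ are treated in [F2]. For the quadratic case with holes on a lattice, see also [CM, P].

**Random holes that may cluster.** Deangelis, Focardi and Zeppieri [DFZ] treat $0<sp<n$, homogeneous kernels, and balls generated by a stationary marked point process. They assume the moment condition $\mathbb E\sum_{y_i\in(0,1)^n}\rho_i^{d}<\infty$ on the radii, and they extend the result to random shapes. Their work builds on the local results [GHV, SZZ]. For the Laplacian, Sato [S] allows general shapes under a moment condition on the radii of enclosing balls. Independent centres were studied for second-order linear operators in [PV, BJ, B].

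**Arbitrary obstacles.** For local energies, compactness and integral representation are classical [DMM, DMD], as is the reconstruction of the limit from capacities [DM1]. For fractional energies, Lentz [L] proved compactness of capacitary measures for $p=2$ and a fixed quadratic form.

### 1.3. New results

For compact $K\subset X$ define
$$\gamma^-(K)=\inf_{O\supset K}\liminf_j\operatorname{Cap}_j(T_j\cap O),\qquad \gamma^+(K)=\inf_{O\supset K}\limsup_j\operatorname{Cap}_j(T_j\cap O),$$
where $O$ ranges over open sets.

**Theorem 1.** *Let $sp\le n$ and let $T_j\subset X$ be arbitrary.*

*(a) A subsequence of $(F_j)$ Γ-converges to $F_\mu$ for some capacitary measure $\mu$.*

*(b) If $F_j\to F_\mu$, then $\gamma^-=\gamma^+=:\gamma$, and for every quasi-open Borel set $V$*
$$\mu(V)=\sup\Big\{\sum_{i=1}^k\gamma(K_i):\ k\in\mathbb N,\ K_1,\dots,K_k\subset V\text{ compact and disjoint}\Big\}.\tag{1.1}$$

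*(c) The sequence $(F_j)$ Γ-converges if and only if $\gamma^-=\gamma^+$.*

Formula (1.1) determines $F_\mu$, because the sets $\{|u|>t\}$ are quasi-open.

The second theorem decides when $\mu$ is obtained by adding the capacities of the individual holes. Let $d>0$ and $\vartheta=1/(p-1)$. For each $j$ take finitely many sets $H_i\subset B(x_i,r_i)$, $i\in I_j$. They may overlap, and their dependence on $j$ is suppressed. Put
$$T_j=U\cap\bigcup_{i\in I_j}H_i,\qquad c_i=\operatorname{cap}_j(H_i),\qquad \nu_j=\sum_{i\in I_j}c_i\delta_{x_i},\qquad c(J)=\sum_{i\in J}c_i .$$
We assume:

- **(H1)** $\nu_j\to\nu$ against bounded continuous functions, where $\nu$ is a finite measure with $\nu(\mathbb R^n\setminus U)=0$.
- **(H2)** $\max_ic_i\to0$, and $\lim_{\kappa\to0}\limsup_j c\{i:c_i<\kappa r_i^d\}=0$.

Condition (H2) is automatic for uniformly shrinking copies of one bounded set of positive capacity. Define the discrete Wolff potential
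$$P_i(\rho,\delta)=\int_\rho^\delta\Big(t^{-d}\sum_{k\ne i,\ |x_k-x_i|<t}c_k\Big)^{\vartheta}\frac{dt}t ,$$
with the value $0$ if $\rho\ge\delta$.

**Theorem 2.** *Assume $sp<n$, (H1) and (H2). Every subsequential Γ-limit is $F_\mu$ with $\mu\le\nu$. Moreover, $\nu$ is capacitary and $F_j\to F_\nu$ if and only if*
$$\lim_{\delta\to0}\ \limsup_j\ c\{i:P_i(r_i,\delta)>\eta\}=0\quad\text{for every }\eta>0.\tag{W}$$

If the centres are $\varepsilon_j$-separated and $c_i\le C\varepsilon_j^n$, the sum in $P_i$ is at most $Ct^n$. Hence
$$P_i(r_i,\delta)\le C\delta^{sp\vartheta},\tag{1.2}$$
and (W) holds. Applied to the holes that meet $U$, this gives the main theorem of [F1]. (If $\operatorname{cap}(H)=0$ there is nothing to prove.)

**Example.** Take a homogeneous kernel and $H\subset B(0,1)$ of positive capacity. At each point of $\ell_j\mathbb Z^n\cap U$, where $\ell_j\to0$, place a cubic array of $k_j^n$ copies of $\lambda_jH$ with spacing $h_j$. Suppose that $k_j\ge2$, $k_j^n\lambda_j^d=\ell_j^n$ and $\lambda_j\le h_j\le\ell_j/(2k_j)$.

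A hole's own array contributes to $P_i(\lambda_j,\delta)$ an amount comparable to $(k_j^{sp}\lambda_j^dh_j^{-d})^\vartheta$. The other arrays contribute at most $C\delta^{sp\vartheta}$. So the limit measure is $\operatorname{cap}(H)\,dx$ exactly when $h_j/(\lambda_jk_j^{sp/d})\to\infty$. In particular, it is not enough that the holes be much farther apart than their size.

**Theorem 3.** *Let $sp<n$ and let the kernel be homogeneous. Let $\{(y_i,g_i,\rho_i)\}$ be a stationary marked point process whose points $y_i\in\mathbb R^n$ are distinct and locally finite. Let $H_i\subset B(0,\rho_i)$ be any sets with $\operatorname{cap}(H_i)=g_i$. With $\mathcal I$ the invariant σ-field, put*
$$\bar g=\mathbb E\Big[\sum_{y_i\in[0,1)^n}g_i\ \Big|\ \mathcal I\Big]\in[0,\infty],\qquad T_j=U\cap\bigcup_{\varepsilon_jy_i\in U}\big(\varepsilon_jy_i+\varepsilon_j^{n/d}H_i\big).$$
*Almost surely, for every sequence $\varepsilon_j\to0$, we have $F_j\to F_\mu$ with $\mu=\bar g\,dx$.*

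For a finite measure $\lambda$ write
$$P^\lambda_\delta(x)=\int_0^\delta\big(t^{-d}\lambda(B(x,t))\big)^\vartheta\,\frac{dt}t .$$

**Theorem 4.** *Let $sp<n$, let the kernel be homogeneous, and let $H$ be compact with $\operatorname{cap}(H)>0$. Let $x_1,x_2,\dots$ be independent with a common, arbitrary, law $\pi$ on $U$. Put $T_j=U\cap\bigcup_{i\le j}(x_i+j^{-1/d}H)$. Then almost surely $F_j\to F_\mu$, where*
$$\mu=\operatorname{cap}(H)\;\pi|_{\{P_1^\pi<\infty\}}.$$

**What is new.**

- Theorem 1 removes every geometric and probabilistic assumption on the obstacles, for all $p>1$ and for varying measurable kernels. Parts (b) and (c) go beyond the compactness theorem of [L] also when $p=2$.
- Theorem 2 gives a necessary and sufficient condition where [F1, F2, DFZ] give sufficient ones. To my knowledge it is new even for the fractional Laplacian.
- Theorem 3 needs no integrability of the radii, the capacities or the number of points.
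- Theorem 4 allows singular limits, for instance on surfaces or fractals. By Lemma 6.1 the set $\{P_1^\pi=\infty\}$ is polar, so every finite capacitary measure on $U$ occurs as a limit.

We treat scalar functions only, and Theorems 2–4 do not cover $sp=n$.

## 2. Preliminaries

Constants $C$ depend only on $n,s,p,\alpha,U$ unless indicated otherwise. Let $\|v\|_W^p=\|v\|_p^p+\int_{U\times U}|Dv|^pdm$, and let $\operatorname{Cap}$ be the corresponding capacity. It is comparable to every $\operatorname{Cap}_j$. A set $V$ is *quasi-open* if there are open sets $O$ of arbitrarily small capacity such that $V\cup O$ is open.

We use the following standard facts [AH, DPV, Wa]. They hold up to $\partial U$ because $U$ is Lipschitz.

- **(P1)** Lipschitz functions are dense in $W$. The space $W$ embeds compactly in $L^p(U)$ and continuously in $L^q(U)$ for some $q>p$. We take $q=p^*$ if $d>0$.
- **(P2)** Quasi-continuous representatives are unique q.e. A sequence converging in $W$ has a subsequence converging q.e.
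- **(P3)** The capacities are monotone, countably subadditive, outer regular, and continuous along increasing sequences. Their infima are attained by functions with values in $[0,1]$, called *potentials*. For compact sets the infima can be computed with Lipschitz functions. Also $\sup\{\operatorname{Cap}(A):\operatorname{diam}A\le\delta\}\to0$ as $\delta\to0$.
- **(P4)** Let $d>0$. Then $\operatorname{cap}_j(B(x,r))\le Cr^d$, and $\|v\|_{p^*}^p\le CE_j(v;\mathbb R^n)$ for $v\in L^{p^*}(\mathbb R^n)$. For every ball $B$, $\|v-v_B\|_{L^{p^*}(B)}^p\le CE_j(v;B)$, where $v_B$ is the mean of $v$ on $B$.

We use the Brezis–Lieb lemma [BL]: if $f\in L^p$, and $f_j$ is bounded in $L^p$ and tends to $0$ a.e., then $|f+f_j|^p-|f|^p-|f_j|^p\to0$ in $L^1$.

Two elementary facts will be used repeatedly. First,
$$|D\max_iv_i|\le\max_i|Dv_i|,\tag{2.1}$$
and likewise for minima. Second, dominated convergence gives:

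**(DC)** If $z_k\to z$ in $L^p(U)$ and $|Dz_k|\le g_k$, where $(g_k)$ converges in $L^p(U\times U,m)$, then $z_k\to z$ in $W$.

**Lemma 2.1.** *Let $(v_j)$ be bounded in $W$ with $v_j\to0$ in $L^p$. For $u\in W$,*
$$E_j(u+v_j)=E(u)+E_j(v_j)+o(1).\tag{2.2}$$
*If also $(v_j)$ is bounded in $L^\infty$ and $\phi$ is Lipschitz, then*
$$E_j(\phi v_j)=\int_{U\times U}|\phi(x)|^p|Dv_j|^pa_j\,dm+o(1).\tag{2.3}$$

*Proof.* Arguing along subsequences, we may assume $v_j\to0$ a.e. Then (2.2) follows from the Brezis–Lieb lemma in $L^p(m)$ and from $E_j(u)\to E(u)$. For (2.3), write $D(\phi v_j)=\phi(x)Dv_j+v_j(y)D\phi$. The last term tends to $0$ in $L^p(m)$ by dominated convergence. ∎

**Lemma 2.2.** *Let $u,w\in W$ have fixed representatives, with $u\ge0$. There are bounded $u_k\in W$ and compact sets $K_k\subset\{u>0\}$ with the following properties: $0\le u_k\le u$; $u_k\to u$ in $W$; $u_k=0$ q.e. outside $K_k$; and $w|_{K_k}$ is continuous. For every capacitary $\mu$ we have $\int u_k^p\,d\mu\to\int u^p\,d\mu$.*

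*Proof.* Choose an open set $O_k$ with $\operatorname{Cap}(O_k)\le k^{-2p}$ such that $u$ and $w$ are continuous on $X\setminus O_k$. Let $\psi_k$ be its potential. Put
$$u_k=\big(\min(u,k)-1/k-k\psi_k\big)^+,\qquad K_k=\{u\ge1/k\}\setminus O_k .$$
Convergence in $W$ follows from (DC). The last claim follows from (P2), Fatou's lemma and $u_k\le u$. ∎

## 3. Proof of Theorem 1(a)

Since $L^p(U)$ is separable, a subsequence Γ-converges to some $F$ [DM2, Chapter 8]. We do not relabel it. By Fatou's lemma, $F=\infty$ outside $W$. On $W$ put $G=F-E$.

**Lemma 3.1.**

*(i) If $G(u)<\infty$, there are $v_j\in W$ with $v_j\to0$ in $L^p$, $v_j=u$ q.e. on $T_j$, and $E_j(v_j)\to G(u)$. We call such a sequence optimal for $u$.*

*(ii) If $v_j\in W$, $v_j\to0$ in $L^p$ and $|v_j|\ge|u|$ q.e. on $T_j$, then $G(u)\le\liminf_jE_j(v_j)$. The same holds along subsequences.*

*(iii) The function $G^{1/p}$ is absolutely homogeneous, subadditive and lower semicontinuous on $W$. If $|u|\le|w|$, then $G(u)\le G(w)$.*

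*Proof.* For (i), take a recovery sequence $u_j$ for $u$, put $v_j=u-u_j$ and use (2.2).

For (ii) we may assume that $E_j(v_j)$ is bounded. Put $z_j=\max(-|v_j|,\min(u,|v_j|))$. Then $z_j\to0$ in $L^p$ and $z_j=u$ q.e. on $T_j$. The liminf inequality for $u-z_j$ and (2.2) give $G(u)\le\liminf E_j(z_j)$. Since $|Dz_j|\le\max(|Du|,|Dv_j|)$,
$$|Dz_j|^p\le|Dv_j|^p+\min(|Dz_j|,|Du|)^p.$$
The integral of the last term tends to $0$ by dominated convergence. This proves (ii).

In (iii), lower semicontinuity holds because $F$ is lower semicontinuous and $E$ is continuous on $W$. The rest follows from (i), (ii) and Minkowski's inequality. ∎

We now show that $G(u)=\int|u|^pd\mu$. As in the local theory [DMG], we use one function $w$ whose positivity set is maximal.

**Step 1: choice of $w$.** Let $(f_k)$ be dense in $\{G<\infty\}$ for the norm of $W$. Choose $\epsilon_k>0$ with $\sum\epsilon_k(1+\|f_k\|_W+G(f_k)^{1/p})\le1$, and put
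$$w=\sum_k\epsilon_k\min(|f_k|,1),\qquad Z=\{w=0\}.$$
Then $w\in W$ and $0\le w\le1$. Lemma 3.1(iii) gives $G(w)\le1$. By (P2), every $u$ with $G(u)<\infty$ vanishes q.e. on $Z$.

**Step 2: a finite measure.** Let $(v_j)$ be optimal for $w$. By truncation we may assume $0\le v_j\le1$. Let $\sigma$ be a weak* cluster point of the measures
$$A\mapsto\int_{(A\cap U)\times U}|Dv_j|^pa_j\,dm$$
on $X$. Then $\sigma(X)=G(w)$. We claim that
$$G(\phi w)=\int_X|\phi|^p\,d\sigma\tag{3.1}$$
for every Lipschitz $\phi$. The inequality "$\le$" follows from (2.3) and Lemma 3.1(ii).

For the converse we may assume $0\le\phi\le1/2$. Then $\psi=(1-\phi^p)^{1/p}$ is Lipschitz. Let $(y_j)$ and $(z_j)$ be optimal for $\phi w$ and $\psi w$. The function $h_j=(|y_j|^p+|z_j|^p)^{1/p}$ equals $w$ q.e. on $T_j$. The triangle inequality in $\ell^p$ gives $|Dh_j|^p\le|Dy_j|^p+|Dz_j|^p$. Hence
$$\sigma(X)=G(w)\le G(\phi w)+G(\psi w)\le\int\phi^pd\sigma+\int\psi^pd\sigma=\sigma(X).$$
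This forces (3.1).

**Step 3: extension of (3.1).** Let $K$ be compact and polar. Take Lipschitz functions $0\le\phi_k\le1$ with $\phi_k=1$ on $K$ and $\phi_k\to0$ in $W$. By (DC), $(1-\phi_k)w\to w$ in $W$. Therefore
$$\sigma(X)=G(w)\le\liminf_k\int(1-\phi_k)^pd\sigma\le\sigma(X\setminus K).$$
By inner regularity, $\sigma$ is capacitary.

Let $\phi\in W\cap L^\infty$. Take uniformly bounded Lipschitz $\phi_k\to\phi$ in $W$ and q.e., hence also in $L^p(\sigma)$. By (DC) and lower semicontinuity,
$$G((\phi-\phi_k)w)\le\liminf_lG((\phi_l-\phi_k)w)=\int|\phi-\phi_k|^pd\sigma\to0.$$
By subadditivity of $G^{1/p}$, (3.1) holds for $\phi$.

**Step 4: the measure $\mu$.** Define a capacitary measure by
$$\mu(B)=\int_{B\setminus Z}w^{-p}\,d\sigma\ \text{ if }B\cap Z\text{ is polar},\qquad\mu(B)=\infty\ \text{ otherwise}.$$
It suffices to prove $G(u)=\int u^pd\mu$ for $u\ge0$. If $u$ does not vanish q.e. on $Z$, both sides are infinite.

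Otherwise choose a representative that vanishes on $Z$, and apply Lemma 2.2. On $K_k$ we have $w\ge t_k$ for some $t_k>0$. So $u_k=\phi_kw$ with $\phi_k=u_k/\max(w,t_k)\in W\cap L^\infty$. By (3.1),
$$G(u_k)=\int\phi_k^p\,d\sigma=\int u_k^p\,d\mu .$$
Monotonicity and lower semicontinuity give $G(u_k)\to G(u)$. Letting $k\to\infty$ finishes the proof. ∎

## 4. Proof of Theorem 1(b) and (c)

Assume $F_j\to F_\mu$. Then Lemma 3.1 holds with $G(u)=\int|u|^pd\mu$.

**Lemma 4.1.** *For each $j$ let $v_{j,i}\in W$ be finitely many nonnegative functions with $E_j(v_{j,i})\le b_{j,i}$ and $\|v_{j,i}\|_q^p\le Cb_{j,i}$. Assume that $\max_ib_{j,i}\to0$ and $\sup_j\sum_ib_{j,i}<\infty$. Then $z_j=\max_iv_{j,i}\to0$ in $L^p(U)$. If $u\in W$ and $z_j\ge|u|$ q.e. on $T_j$, then*
$$G(u)\le\liminf_j\sum_ib_{j,i}.$$

*Proof.* Since $q>p$, we have $\|z_j\|_q^q\le C\sum_ib_{j,i}^{q/p}\to0$. By (2.1), $E_j(z_j)\le\sum_ib_{j,i}$. Apply Lemma 3.1(ii). ∎

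**The equality $\gamma^-=\gamma^+$.** Let $K\subset O'$ and $\overline{O'}\subset O$, with $O,O'$ open. Let $0\le\phi\le1$ be Lipschitz, equal to $1$ on $O'$ and to $0$ outside $O$. Let $z_j$ be the potential for $\operatorname{Cap}_j(T_j\cap O)$. These capacities are at most $|U|$. So along a subsequence realizing their liminf, $z_j\to z\in W$ in $L^p$.

We have $|z_j-z|\ge\phi(1-z)$ q.e. on $T_j$. By (2.2) and Lemma 3.1(ii),
$$\liminf_j\operatorname{Cap}_j(T_j\cap O)\ge E(z)+\|z\|_p^p+G(\phi(1-z)).$$
Let $(v_j)$ be optimal for $\phi(1-z)$ along the whole sequence. Then $z+v_j=1$ q.e. on $T_j\cap O'$. By (2.2), the right side above is at least $\limsup_j\operatorname{Cap}_j(T_j\cap O')$. Thus $\gamma^+(K)\le\gamma^-(K)$.

Denote the right side of (1.1) by $\hat\gamma(V)$.

**The inequality $\hat\gamma(V)\le\mu(V)$.** Disjoint compact sets have disjoint open neighbourhoods, whose intersections with $V$ are quasi-open. So it suffices to show $\gamma(K)\le\mu(V)$ for one compact $K\subset V$, assuming $\mu(V)<\infty$.

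Choose an open $O$ with $V\cup O$ open and $\operatorname{Cap}(O)<\epsilon^p$. Let $\psi$ be its potential. Let $0\le\phi\le1$ be Lipschitz, equal to $1$ on an open set $O'\supset K$ and to $0$ outside $V\cup O$. Then $u=(\phi-\psi)^+\le1_V$ q.e., so $G(u)\le\mu(V)$.

If $(v_j)$ is optimal for $u$, then $v_j+\psi\ge1$ q.e. on $T_j\cap O'$. Hence $\gamma(K)^{1/p}\le\mu(V)^{1/p}+C\epsilon$. Let $\epsilon\to0$.

**The inequality $\mu(V)\le\hat\gamma(V)$.** Assume $\hat\gamma(V)<\infty$. First let $u\in W$ satisfy $0\le u\le1_K$ q.e., where $K\subset V$ is compact.

Let $Q_\delta(x)$ be the closed cube of side $\delta$ centred at $x$, and put $f(x)=\gamma(K\cap Q_\delta(x))$. By the definition of $\gamma$, the function $f$ is upper semicontinuous. For $h>\delta$ the cubes $Q_\delta(x+hk)$, $k\in\mathbb Z^n$, are disjoint. Therefore $\sum_kf(x+hk)\le\hat\gamma(V)$.

Integrating over $x\in[0,h)^n$ and letting $h\downarrow\delta$ gives $\int f\le\delta^n\hat\gamma(V)$. Hence $\sum_kf(x+\delta k)\le\hat\gamma(V)$ for some $x$. The cubes in this last sum cover $K$. So $K$ has a finite cover by open sets $O_i$ of diameter at most $2\sqrt n\,\delta$ with
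$$\limsup_j\sum_i\operatorname{Cap}_j(T_j\cap O_i)\le\hat\gamma(V)+\delta.$$
Let $\delta=\delta_j\to0$ sufficiently slowly. By (P3), Lemma 4.1 applies to the potentials of the sets $T_j\cap O_i$. It gives $\int u^pd\mu\le\hat\gamma(V)$.

By Lemma 2.2 this bound holds for every $u\in W$ with $0\le u\le1_V$ q.e. Now choose open sets $O_k$ such that $V\cup O_k$ is open and their potentials $\psi_k$ tend to $0$ q.e. Choose Lipschitz functions $\phi_{k,l}\uparrow1_{V\cup O_k}$ as $l\to\infty$. The functions $\max_{k,l\le N}(\phi_{k,l}-\psi_k)^+$ increase q.e. to $1_V$. Monotone convergence proves (1.1), and hence (b).

**Part (c).** Necessity follows from (a) and (b). Conversely, if $\gamma^-=\gamma^+$, every subsequence has the same $\gamma^\pm$. By (a) and (1.1), all subsequential Γ-limits coincide. The Urysohn property of Γ-convergence [DM2, Chapter 8] gives convergence of the whole sequence. ∎

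## 5. Theorem 2: the bound $\mu\le\nu$ and sufficiency

### 5.1. Preparations

Let $v_i$ be the potential for $\operatorname{cap}_j(H_i)$, and let $M=\nu(U)=\lim_jc(I_j)$. By (P4), Lemma 4.1 applies to any subfamily of the $v_i$, with $b_{j,i}=c_i$.

For $0<\kappa\le1$, call $i$ *$\kappa$-thick* if $c_i\ge\kappa r_i^d$. By (H2), the radii of $\kappa$-thick holes tend to $0$ uniformly. It follows, again by (H2), that $c\{i:r_i>\rho\}\to0$ for every $\rho>0$.

*Nearby holes.* Let $L\ge4$. Suppose that $i$ is $\kappa$-thick, $k\ne i$, $r_k\le r_i$, and $B(x_i,Lr_i)$ meets $B(x_k,Lr_k)$. Then $|x_i-x_k|<2Lr_i$, so
$$P_k(2Lr_i,4Lr_i)\ge\tau:=\big(\kappa(4L)^{-d}\big)^\vartheta\log2.\tag{5.1}$$

*Cut-offs.* For a ball $B$ of radius $R$, let $\zeta_B$ be a $4/R$-Lipschitz cut-off equal to $1$ on $\frac14B$ and to $0$ outside $\frac12B$. For $z\in W^{s,p}(B)$,
$$\int_{(B\times B)^c}|D(\zeta_Bz)|^pdm\le CR^{-sp}\|z\|_{L^p(B)}^p,\tag{5.2}$$
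$$E_j(\zeta_Bz;\mathbb R^n)^{1/p}\le E_j(z;B)^{1/p}+CR^{-s}\|z\|_{L^p(B)}.\tag{5.3}$$
Indeed, only pairs with one point in $\frac12B$ and the other outside $B$ contribute to (5.2). On $B\times B$, use $D(\zeta_Bz)=\zeta_B(x)Dz+z(y)D\zeta_B$ and $\sup_y\int|D\zeta_B|^p|x-y|^{-n-sp}dx\le CR^{-sp}$.

Finally, since $p^*/p=1+sp/d$ and $c_i\le Cr_i^d$,
$$c_i^{p^*/p}\le Cc_ir_i^{sp}.\tag{5.4}$$

### 5.2. The bound $\mu\le\nu$

Pass to a subsequence with $F_j\to F_\mu$. Let $A\subset\mathbb R^n$ be open, and let $0\le\phi\le1$ be Lipschitz with compact support in $A$. A hole meeting $\operatorname{supp}\phi$ either has $r_i>\rho$ or has its centre within $\rho$ of $\operatorname{supp}\phi$.

For small $\rho$, Lemma 4.1 applied to these holes gives $\int\phi^pd\mu\le\nu(A)$. Thus $\mu(A\cap X)\le\nu(A)$, and $\mu\le\nu$ by outer regularity of $\nu$. In particular,
$$\mu=\nu\iff G(1)\ge M.$$

### 5.3. Sufficiency of (W)

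Assume (W). We must show $G(1)\ge M$ along the subsequence above. Let $0\le u_j\le1$ be optimal for the constant function $1$. Thus $u_j\to0$ in $L^p$, $u_j=1$ q.e. on $T_j$, and $E_j(u_j)\to G(1)\le M$.

Fix $U'\Subset U$ open, $\kappa\in(0,1]$, $\eta\in(0,\frac12)$, $L\ge4$, and $\delta>0$ with $2\delta<\operatorname{dist}(U',\partial U)$. Put
$$J_j=\{i:\ x_i\in U',\ i\text{ is }\kappa\text{-thick},\ P_i(r_i,4\delta)\le\tau/2\},\qquad B_i=B(x_i,Lr_i).$$
For large $j$, we have $4Lr_i\le\delta$ for all $i\in J_j$. The balls $B_i$, $i\in J_j$, then lie in $U$, and they are disjoint by (5.1).

**Step 1: most means are small.** Let $b_i$ be the mean of $u_j$ on $B_i$, and let
$$\omega_i(t)=t^{-2n}\iint_{B(x_i,t)^2}|Du_j|^p\,dx\,dy,\qquad N_i(t)=\nu_j(B(x_i,2t)).$$
Telescoping the means over the balls of radii $2^lLr_i\le\delta$ gives
$$b_i\le C\delta^{-n}\|u_j\|_{L^1(U)}+C\int_{Lr_i}^{2\delta}\omega_i(t)^{1/p}\frac{dt}t.$$
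By Hölder's inequality, with $p'=p/(p-1)$,
$$\sum_{J_j}c_i\int_{Lr_i}^{2\delta}\omega_i^{1/p}\frac{dt}t\le\Big(\sum_{J_j}c_i\int_0^{2\delta}\frac{t^d\omega_i}{N_i}\frac{dt}t\Big)^{1/p}\Big(\sum_{J_j}c_i\int_{Lr_i}^{2\delta}\Big(\frac{N_i}{t^d}\Big)^{\vartheta}\frac{dt}t\Big)^{1/p'}.$$

If $|x_i-y|<t$, then $N_i(t)\ge\nu_j(B(y,t))$. Hence $\sum_{i\in J_j,\,|x_i-y|<t}c_i/N_i(t)\le1$ for all $y$ and $t$. Since $d-2n=-n-sp$, the first bracket is at most
$$\iint_{U\times U}|Du_j|^p\int_{|x-y|/2}^\infty t^{d-2n}\frac{dt}t\,dx\,dy\le CE_j(u_j).$$
In the second bracket, separate $c_i$ from the rest of $N_i$. Each integral is then at most
$$C\big(c_i(Lr_i)^{-d}\big)^\vartheta+CP_i(r_i,4\delta)\le CL^{-d\vartheta}.$$
It follows that $\limsup_j\sum_{J_j}c_ib_i\le CML^{-d/p}$. Therefore
$$\limsup_jc\{i\in J_j:b_i>\eta\}\le CM\eta^{-1}L^{-d/p}.\tag{5.5}$$

**Step 2: the cost of one hole.** Let $i\in J_j$ with $b_i\le\eta$. We claim that
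$$E_j(u_j;B_i)\ge(1-2\eta-C_\eta L^{-s})_+^p\,c_i.\tag{5.6}$$
We may assume $E_j(u_j;B_i)\le c_i$. Put $z=(u_j-2\eta)^+$. By (P4) and (5.4),
$$\|z\|_{L^p(B_i)}^p\le|B_i\cap\{|u_j-b_i|>\eta\}|\le C_\eta c_ir_i^{sp}.$$
The function $\zeta_{B_i}z$ equals $1-2\eta$ q.e. on $H_i$. So (5.3) gives
$$(1-2\eta)c_i^{1/p}\le E_j(u_j;B_i)^{1/p}+C_\eta L^{-s}c_i^{1/p},$$
which is (5.6).

**Step 3: conclusion.** Sum (5.6) over the disjoint balls and use (5.5):
$$G(1)\ge(1-2\eta-C_\eta L^{-s})_+^p\Big(\liminf_jc(J_j)-CM\eta^{-1}L^{-d/p}\Big).$$
By (H1) and (W),
$$\liminf_{\delta\to0}\liminf_jc(J_j)\ge\nu(U')-\limsup_jc\{i:c_i<\kappa r_i^d\}.$$
Let $\delta\to0$, then $L\to\infty$, then $\eta,\kappa\to0$ and $U'\uparrow U$. We obtain $G(1)\ge M$. So every subsequential limit has $\mu=\nu$, and $F_j\to F_\nu$. ∎

## 6. Theorem 2: necessity

### 6.1. Two lemmas

The first lemma is a form of the classical weak-type capacity estimate for Wolff potentials [HW], [AH, Chapter 6]. We prove the version we need, using the dyadic potentials of Hedberg and Wolff.

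**Lemma 6.1.** *Let $\lambda$ be a finite measure and $\delta,\eta>0$. There is $\psi\in W^{s,p}(\mathbb R^n)$ with $0\le\psi\le1$, equal to $1$ on the open set $\{P_\delta^\lambda>\eta\}$, such that*
$$\int_{\mathbb R^{2n}}|D\psi|^pdm+\delta^{-sp}\|\psi\|_p^p\le C\eta^{1-p}\lambda(\mathbb R^n).$$

*Proof.* The set is open because $P^\lambda_\delta$ is lower semicontinuous, by Fatou's lemma. For $e\in\{0,\frac13\}^n$, the cubes
$$2^{-k}\big([0,1)^n+z+(-1)^ke\big),\qquad k\in\mathbb Z,\ z\in\mathbb Z^n,$$
form a nested dyadic lattice. Every ball $B(x,t)$ lies in a cube of one of these lattices with side in $[6t,12t)$.

Consider only cubes of side $\ell(Q)\le12\delta$, and put $h_Q=(\lambda(Q)\ell(Q)^{-d})^\vartheta$. If $P_\delta^\lambda(x)>\eta$, then in one of the lattices $\sum_{Q\ni x}h_Q>\eta'$, where $\eta'=\eta/C$.

Fix a lattice. Starting from the largest cubes, define
$$b_Q=\min\Big(h_Q,\ \eta'-\sum_{Q'\supsetneq Q}b_{Q'}\Big).$$
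Then $0\le b_Q\le h_Q$ and $\sum b_Q1_Q=\min(\eta',\sum h_Q1_Q)$. Consequently
$$\sum_Qb_Q^p\ell(Q)^d\le\sum_Qb_Q\lambda(Q)\le\eta'\lambda(\mathbb R^n).\tag{6.1}$$

Let $\phi_Q$ be a $C/\ell(Q)$-Lipschitz cut-off equal to $1$ on $Q$ and supported in $2Q$. Put
$$f_k=\sum_{\ell(Q)=2^{-k}}b_Q\phi_Q,\qquad\beta_k^p=\sum_{\ell(Q)=2^{-k}}b_Q^p2^{-kd},\qquad f=\sum_kf_k.$$
Bounded overlap gives $\|f_k\|_p+2^{-k}\|\nabla f_k\|_p\le C2^{-ks}\beta_k$. Thus $\|f\|_p^p\le C\delta^{sp}\sum\beta_k^p$. Also, for $l\in\mathbb Z$,
$$2^{ls}\sup_{|h|\le2^{-l}}\|f(\cdot+h)-f\|_p\le C\sum_k\min\big(2^{(l-k)s},2^{(k-l)(1-s)}\big)\beta_k .$$
Young's convolution inequality on $\mathbb Z$ yields $\int|Df|^pdm\le C\sum\beta_k^p$.

Let $\psi$ be the minimum of $1$ and the sum of the functions $f/\eta'$ over the $2^n$ lattices. The estimate follows from (6.1). ∎

The second lemma says that the potentials of two comparable nearby holes always share a definite amount of energy. Its proof uses nonlocality.

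**Lemma 6.2.** *Given $R,\kappa>0$, there is $\chi>0$ with the following property. Take any measurable coefficient with values in $[\alpha^{-1},\alpha]$, and any $H,H'\subset B(0,R)$ whose capacities $\operatorname{cap}$ for this coefficient are at least $\kappa$. Then their potentials $v,v'$ satisfy*
$$\int_{\mathbb R^{2n}}\min(|Dv|,|Dv'|)^p\,dm\ge\chi .$$

*Proof.* Otherwise there are coefficients and potentials $v_l,v_l'$ for which the integral tends to $0$. Their energies are at most $CR^d$. Along a subsequence they converge a.e. to functions $v,v'\in L^{p^*}(\mathbb R^n)$.

Suppose that $v=0$. Take $\phi\in C_c^\infty(\mathbb R^n)$ with $\phi=1$ on $B(0,R)$. For $0<t<1$, the function $t\phi+(1-t)v_l$ is a competitor for $v_l$. Let $e_l\ge\kappa$ be the energy of $v_l$. The Brezis–Lieb lemma gives
$$e_l\le C_Rt^p+(1-t)^pe_l+o(1).$$
So $(1-(1-t)^p)\kappa\le C_Rt^p$, which is false for small $t$ because $p>1$. Hence $v\ne0$, and likewise $v'\ne0$.

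By Fatou's lemma, for a.e. $(x,y)$ we have $v(x)=v(y)$ or $v'(x)=v'(y)$. So any two points in the essential range of $(v,v'):\mathbb R^n\to\mathbb R^2$ share a coordinate. A subset of $\mathbb R^2$ with this property lies on one horizontal or one vertical line. Thus $v$ or $v'$ is constant. A constant in $L^{p^*}(\mathbb R^n)$ is zero, which is a contradiction. ∎

### 6.2. Proof of necessity

Assume $F_j\to F_\nu$, so that $G(1)=M$. We use the following consequence.

**(∗)** Along any subsequence, let $J_j\subset I_j$ and $z_j\in W$. Suppose that $z_j\to0$ in $L^p(U)$ and that $z_j\ge1$ q.e. on $U\cap H_i$ for all $i\in J_j$. Then $\liminf_j\big(E_j(z_j)-c(J_j)\big)\ge0$.

Indeed, the maximum of $z_j$ and the $v_i$, $i\notin J_j$, tends to $0$ in $L^p$ by Lemma 4.1. It is at least $1$ q.e. on $T_j$, and its energy is at most $E_j(z_j)+c(I_j)-c(J_j)$. Apply Lemma 3.1(ii).

**Step 1: interactions at distances much larger than the hole.** We claim that for every $\eta>0$,
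$$\lim_{L\to\infty,\ \delta\to0}\ \limsup_j\ c\{i:P_i(Lr_i,\delta)>\eta\}=0.\tag{6.2}$$
Suppose not. Along a subsequence there are $L_j\to\infty$ and $\delta_j\to0$ such that $J_j=\{i:P_i(L_jr_i,\delta_j)>\eta\}$ satisfies $c(J_j)\to M_0>0$.

Put $B_i=B(x_i,L_jr_i)$. If $x\in B_i$ and $t\ge L_jr_i$, then $B(x,2t)\supset B(x_i,t)$. So $P_{2\delta_j}^{\nu_j}>2^{-d\vartheta}\eta$ on $B_i$ for every $i\in J_j$. Lemma 6.1 gives functions $\psi_j$ equal to $1$ on all these balls, with $\psi_j\to0$ in $L^p$ and $E_j(\psi_j)\le A$ for some constant $A$.

Fix $\epsilon\in(0,1)$ and put
$$w_i=\zeta_{B_i}\frac{(v_i-\epsilon)^+}{1-\epsilon}\le v_i,\qquad y_j=\max_{i\in J_j}w_i,\qquad S_j=\bigcup_{i\in J_j}B_i\times B_i .$$
By (P4) and (5.4), $\|(v_i-\epsilon)^+\|_p^p\le|\{v_i>\epsilon\}|\le C_\epsilon c_ir_i^{sp}$. Hence (2.1), (5.2) and (5.3) give
$$\limsup_jE_j(y_j;\mathbb R^n)\le(1-\epsilon)^{-p}M_0,\qquad\int_{S_j^c}|Dy_j|^pdm\le C_\epsilon L_j^{-sp}c(J_j)\to0.$$

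For $0<t<1$, the function $z_j=t\psi_j+(1-t)y_j$ is admissible in (∗). Since $D\psi_j=0$ on $S_j$, splitting its energy between $S_j$ and $S_j^c$ gives
$$M_0\le t^pA+(1-t)^p(1-\epsilon)^{-p}M_0.$$
Let $\epsilon\to0$. The resulting inequality is false for small $t$. This proves (6.2).

**Step 2: few holes have a larger hole nearby.** Fix $\kappa\in(0,1]$ and $L\ge4$. Order $I_j$ so that the radii are nonincreasing. Call a $\kappa$-thick index $k$ *crowded* if there is a $\kappa$-thick index $i(k)<k$ such that $B(x_{i(k)},Lr_{i(k)})$ meets $B(x_k,Lr_k)$. Fix one such $i(k)$. We claim that
$$c\{k:k\text{ is crowded}\}\to0.\tag{6.3}$$

Fix $\Lambda>1$. Split the crowded indices into $A_j$, where $r_{i(k)}>\Lambda r_k$, and $A_j'$, where $r_{i(k)}\le\Lambda r_k$.

For fixed $\delta$ and large $j$, (5.1) gives $P_k(\Lambda r_k,\delta)\ge\tau$ for all $k\in A_j$. By (6.2), $\limsup_jc(A_j)\to0$ as $\Lambda\to\infty$.

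For $k\in A_j'$, the holes $H_k$ and $H_{i(k)}$ lie in $B(x_k,(2L+1)\Lambda r_k)$ and have capacity at least $\kappa r_k^d$. Rescale by $r_k$ and apply Lemma 6.2. Since $c_k\le Cr_k^d$, we get
$$\int_{\mathbb R^{2n}}\min(|Dv_k|,|Dv_{i(k)}|)^pa_j\,dm\ge\chi'c_k,$$
where $\chi'>0$ is independent of $j$ and $k$.

For nonnegative numbers $t_k$, with an empty maximum read as $0$,
$$\max_kt_k=\sum_kt_k-\sum_k\min\big(t_k,\max_{i<k}t_i\big).$$
Apply this with $t_k=|Dv_k|^p$ and use (2.1). This gives
$$E_j\big(\max_kv_k\big)\le E_j\big(\max_kv_k;\mathbb R^n\big)\le c(I_j)-\chi'c(A_j').$$
By (∗), $c(A_j')\to0$. Letting $\Lambda\to\infty$ proves (6.3).

**Step 3: conclusion.** Let $J_j$ now be the set of $\kappa$-thick indices that are not crowded. The balls $B(x_i,Lr_i)$, $i\in J_j$, are disjoint. Let $n_i$ be the sum of the $c_k$ over $k\ne i$ with $x_k\in B(x_i,Lr_i)$. Then
$$\sum_{i\in J_j}n_i\le c(I_j\setminus J_j),\qquad P_i(r_i,Lr_i)\le C(n_ir_i^{-d})^\vartheta\le C(n_i/c_i)^\vartheta\quad(i\in J_j).$$
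Therefore
$$c\{i\in I_j:P_i(r_i,Lr_i)>\eta\}\le(1+C\eta^{1-p})\,c(I_j\setminus J_j).$$
Let $j\to\infty$ and then $\kappa\to0$, using (6.3) and (H2). We find that the left side tends to $0$ for every fixed $L$ and $\eta$. Since
$$P_i(r_i,\delta)\le P_i(r_i,Lr_i)+P_i(Lr_i,\delta),$$
condition (W) now follows from (6.2). ∎

## 7. Random obstacles

### 7.1. Proof of Theorem 3

We use the spatial ergodic theorem [DV, Section 12.2], [KP] in the following form. If $\xi$ is a stationary random measure of finite intensity, then almost surely, as $\varepsilon\to0$,
$$\varepsilon^n\xi(\cdot/\varepsilon)\to\mathbb E[\xi([0,1)^n)\mid\mathcal I]\,dx\quad\text{vaguely}.$$
Let $\xi=\sum g_i\delta_{y_i}$. Multiplying by the indicators of the invariant events $\{\bar g\le N\}$ shows that the conclusion holds for $\xi$ almost surely on $\{\bar g<\infty\}$.

We thin the process as in [GHV, DFZ]. Let $\xi_k$ retain the points with $\rho_i\le k$ and $g_i\ge1/k$ that have no other point within distance $1/k$. These points have $g_i\le Ck^d$, so $\xi_k$ has finite intensity. Since $\xi_k\uparrow\xi$, the conditional intensities satisfy $\bar g_k\uparrow\bar g$.

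Fix a sample for which all these convergences hold, a sequence $\varepsilon_j\to0$, and a subsequential limit $F_\mu$. The holes retained in $\xi_k$, with $r_i=k\varepsilon_j^{n/d}$, satisfy (H1) with $\nu=\bar g_k\,dx|_U$. They satisfy (H2), and they satisfy (W) by (1.2).

Removing holes decreases $F_j$. So Theorem 2 gives $\int|u|^pd\mu\ge\bar g_k\int_U|u|^p$ for every $k$, and hence
$$\int|u|^pd\mu\ge\bar g\int_U|u|^p\,dx\qquad(u\in W).$$
If $\bar g=\infty$, this identifies the limit.

If $\bar g<\infty$, the measures $\nu_j$ of the full family converge to $\bar g\,dx|_U$. This limit has no atoms, so $\max_ic_i\to0$. Lemma 4.1 then gives $\mu(X)\le\bar g|U|$. Together with the lower bound, $\mu=\bar g\,dx|_U$. ∎

### 7.2. Proof of Theorem 4

Constants may now depend on $H$. Choose $R\ge1$ with $H\subset B(0,R)$. Put $\lambda_j=j^{-1/d}$ and $r_i=R\lambda_j$, and note that $c_i=\operatorname{cap}(H)/j$. Let
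$$Z=\{x\in U:P_1^\pi(x)=\infty\},\qquad I_j=\{i\le j:x_i\notin Z\}.$$
Let $T_j'$ and $F_j'$ correspond to the holes indexed by $I_j$. This family satisfies (H2). By the strong law of large numbers, it almost surely satisfies (H1) with $\nu=\operatorname{cap}(H)\pi|_{U\setminus Z}$.

**Step 1: the holes centred in $Z$ are negligible.** Fix $\epsilon>0$. By Lemma 6.1, $Z$ lies in an open set $O\subset\mathbb R^n$ with $\operatorname{Cap}(O\cap X)<\epsilon$. Take a compact $Z'\subset Z$ with $\pi(Z\setminus Z')<\epsilon$.

Almost surely, for large $j$, the holes centred in $Z'$ lie in $O$, and at most $\epsilon j$ centres lie in $Z\setminus Z'$. The part of each hole in $U$ has $\operatorname{Cap}$ at most $C/j$. Thus $\operatorname{Cap}(T_j\setminus T_j')\to0$ almost surely. The two sequences of obstacles therefore have the same $\gamma^\pm$. By Theorem 1 it suffices to prove $F_j'\to F_\nu$.

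**Step 2: condition (W) in mean.** Condition on $x_i=x\notin Z$, and put $h(t)=t^{-d}\pi(B(x,t))$. The number $N$ of other centres $x_k$, $k\le j$, in $B(x,t)$ is binomial with mean at most $jt^dh(t)$.

If $\vartheta\le1$, Jensen's inequality gives $\mathbb EN^\vartheta\le(\mathbb EN)^\vartheta$. If $\vartheta>1$, the standard binomial moment bound gives $\mathbb EN^\vartheta\le C((\mathbb EN)^\vartheta+\mathbb EN)$. Also $\sup_{t\le\delta}h(t)^\vartheta\le CP^\pi_{2\delta}(x)$. Hence
$$\begin{aligned}\mathbb E[P_i(r_i,\delta)\mid x_i=x]&\le C\int_0^\delta1_{\{t>\lambda_j\}}\Big(h(t)^\vartheta+1_{\{\vartheta>1\}}h(t)(\lambda_j/t)^{d(\vartheta-1)}\Big)\frac{dt}t\\&\le C\big(P_{2\delta}^\pi(x)+P_{2\delta}^\pi(x)^{p-1}\big).\end{aligned}$$
The right side tends to $0$ as $\delta\to0$.

Put $Y_j(\delta)=\sum_{i\in I_j}c_i\min(1,P_i(r_i,\delta))$. Dominated convergence gives $\sup_j\mathbb EY_j(\delta)\to0$ as $\delta\to0$. Choose $\delta_k\to0$ with $\sup_j\mathbb EY_j(\delta_k)\le4^{-k}$, and let
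$$\Sigma_j=\sum_{k\ge1}2^kY_j(\delta_k).$$
Then $\mathbb E\Sigma_j\le1$. Condition (W) holds along any subsequence on which $\Sigma_j$ is bounded.

**Step 3: almost sure convergence.** Here $\operatorname{Cap}_j$ does not depend on $j$. Let $K$ be a finite union of closed rational cubes.

The quantity $\operatorname{Cap}_j(T_j'\cap K)$ is a Borel function of $(x_1,\dots,x_j)$. Indeed, for a fixed index set, and after intersecting with a compact subset of $U$, it is upper semicontinuous by outer regularity. One then exhausts $U$ and uses (P3).

Changing one centre changes this quantity by at most $C/j$. By McDiarmid's inequality [M], it deviates from its mean by more than $\epsilon$ with probability at most $2e^{-\epsilon^2j/C}$. By Borel–Cantelli, there is an event $\Omega_0$ of probability one on which (H1) holds and
$$\operatorname{Cap}_j(T_j'\cap K)-\mathbb E\operatorname{Cap}_j(T_j'\cap K)\to0$$
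for all such $K$. These sets form a base of neighbourhoods of every compact set. So, along any given subsequence, the functions $\gamma^\pm$ are the same for all samples in $\Omega_0$.

Fix $\omega\in\Omega_0$ and a subsequence along which $F_j'(\cdot,\omega)\to F_\mu$. By Theorem 1(b) and (c), the same convergence holds along this subsequence for every $\omega'\in\Omega_0$. By Fatou's lemma, some $\omega'\in\Omega_0$ has $\Sigma_j(\omega')$ bounded along a further subsequence. Theorem 2, applied to $\omega'$, gives $F_\mu=F_\nu$.

Thus all subsequential limits for $\omega$ equal $F_\nu$, and $F_j'(\cdot,\omega)\to F_\nu$. ∎
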